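\documentclass[11pt]{amsart}
\usepackage[left=1.3in, right=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\HH{\mathscr{H}}

\title[Exact Smoothness of Invariant Cylinders]{Invariant Cylinders Through Multiple Resonance: Exact Conditions and Exact Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine which chains of homoclinic orbits of a classical system span a normally hyperbolic invariant cylinder, and how smooth the cylinder is. No non-resonance condition is needed, and the energy range does not depend on the length of the chain. The cylinder is of H\"older--Zygmund class $C^{\rho}_*$, where $\rho$ is the ratio of the two smallest positive eigenvalues at the fixed point. For a generic potential it is not smoother.
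\end{abstract}
\maketitle

\section{Introduction}
Close to a multiple resonance, a nearly integrable Hamiltonian is approximated by a classical system
\begin{equation}\label{H}
H(x,y)=\frac12\langle Ay,y\rangle-V(x),\qquad (x,y)\in\mathbb{T}^n\times\R^n,\quad n\ge2.
\end{equation}
To cross the resonance one looks for a normally hyperbolic invariant cylinder (NHIC) that continues through the critical energy level. Cheng and Zhou \cite{CZ} built such cylinders, of class $C^1$, from orbits homoclinic to the fixed point. In this paper we find exactly which homoclinic orbits can be used and exactly how smooth the cylinder is.

We assume that $V\in C^2$, that $V(0)=0$ and $V>0$ elsewhere, and that $A$ and $\partial^2V(0)$ are positive definite. The origin is then a hyperbolic fixed point of the flow $\Phi_H^t$, with eigenvalues $\pm\lambda_i$, $0<\lambda_1\le\cdots\le\lambda_n$. Let $W^s$, $W^u$ be its invariant manifolds, $X$ the Hamiltonian vector field and $\Omega$ the symplectic form. With each orbit $z(t)=(x(t),y(t))$ comes the reversed orbit $\bar z(t)=(x(-t),-y(-t))$. We use two hypotheses, the second of which concerns a homoclinic orbit $z$.

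\smallskip
({\bf H1}), {\it $\lambda_1<\lambda_2$. We put $\rho=\lambda_2/\lambda_1$ and fix a unit eigenvector $\Xi$ of $A\partial^2V(0)$ for $\lambda_1^2$.}

\smallskip
({\bf H2}), {\it $TW^s\cap TW^u=\R X$ along $z$, and there are signs $\alpha(z),\beta(z)\in\{\pm1\}$ with}
$$
\lim_{t\to-\infty}\frac{\dot x(t)}{\|\dot x(t)\|}=\alpha(z)\Xi,\qquad \lim_{t\to+\infty}\frac{\dot x(t)}{\|\dot x(t)\|}=\beta(z)\Xi .
$$

Let $\HH$ be a finite set of such orbits, closed under reversal, and let $K$ be their union together with the origin. A {\it chain} is a cyclic sequence $(z_1,\dots,z_k)$ in $\HH$, with repetitions allowed. It is {\it coherent} if $\beta(z_i)=\alpha(z_{i+1})$ for all $i$ mod $k$. An orbit in a thin neighborhood $U$ of $K$ alternates between passages near the origin and excursions, each of which follows one orbit of $\HH$. It {\it shadows} the chain if it stays in $U$ and its excursions follow the chain in cyclic order for all time.

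An {\it invariant surface} is a $C^1$-immersion of a surface $S$ with boundary, along which $\Phi^t_H$ lifts to a flow on $S$. It is {\it normally hyperbolic} with rates $0<\mu_1<\mu_2$ if over $S$ there is a continuous invariant splitting $E^s\oplus TS\oplus E^u$, with $\dim E^s=\dim E^u=n-1$, such that for $t\ge0$
\begin{equation}\label{NH}
\|d\Phi_H^t|_{E^s}\|,\ \|d\Phi_H^{-t}|_{E^u}\|\le Ce^{-\mu_2t},\qquad \|d\Phi_H^{\pm t}|_{TS}\|\le Ce^{\mu_1t}.
\end{equation}
The surface belongs to a smoothness class if its small pieces are mapped onto graphs of that class. Put $m=\lfloor\rho\rfloor+1$. The class $C^\rho_*$ consists of the continuous maps whose $m$-th differences with step $h$ are $O(|h|^\rho)$, see \cite{Tr}. For $\rho\notin\N$ it is the H\"older class $C^\rho$. For $\rho\in\N$ it is the Zygmund class, which contains $C^{\rho-1,1}$ and the function $s^\rho\ln|s|$, and is contained in $C^\sigma$ for all $\sigma<\rho$.

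\begin{theo}\label{main}
Assume $(${\bf H1}$)$, let the orbits of $\HH$ satisfy $(${\bf H2}$)$, and let $\lambda_1<\mu_1<\mu_2<\lambda_2$. Then there are a neighborhood $U$ of $K$ and $E_0>0$ such that the following holds for every coherent chain $(z_1,\dots,z_k)$ in $\HH$, whatever its length.

1, For $E\in(0,E_0]$ exactly one orbit $z_E^+$ of energy $E$ shadows the chain, and its reverse $z_E^-$ shadows $(\bar z_k,\dots,\bar z_1)$. For $E\in[-E_0,0)$ exactly one orbit $z_{E,i}$ of energy $E$ shadows $(z_i,\bar z_i)$. These orbits are periodic. As $E\to0$ they converge in the Hausdorff metric to the closures of the chains they shadow.

2, Together with the origin and the orbits $z_i,\bar z_i$, they form an immersed symplectic cylinder $\Pi$ with $k$ holes, normally hyperbolic with rates $\mu_1,\mu_2$. If the chain, run $\ell+1$ times, lifts to a simple closed curve in a finite cover, then $\Pi$ lifts to an embedded NHIC with $(\ell+1)k$ holes.

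3, If $V\in C^{r+1}$ for an integer $1\le r<\rho$, then $\Pi$ is $C^r$; in particular $\Pi$ is $C^1$ for $V\in C^2$. If $V\in C^{m+1}$, then $\Pi$ is of class $C^\rho_*$.

The constant in \eqref{NH} and the smoothness bounds do not depend on the chain.
\end{theo}

The hypotheses ({\bf H1}), ({\bf H2}) and coherence cannot be weakened, and the class $C^\rho_*$ cannot be improved.

\begin{theo}\label{sharp}
1, If a compact normally hyperbolic invariant surface contains a homoclinic orbit, then $(${\bf H1}$)$ holds and the orbit satisfies $(${\bf H2}$)$. In the setting of Theorem \ref{main}, a chain shadowed by an orbit of energy $E\in(0,E_0]$ is coherent.

2, Fix $A$ and a Hessian satisfying $(${\bf H1}$)$, and let $\mathscr V$ be the space of $C^\infty$ potentials with this Hessian. For $V$ in a residual subset of $\mathscr V$, every homoclinic orbit satisfies $(${\bf H2}$)$, and none of the cylinders $\Pi$ is $C^\sigma$ for any $\sigma>\rho$. If $\rho\in\N$, none of them is even $C^{\rho-1,1}$.

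3, In the setting of Theorem \ref{main} let $n=2$, let $V$ be any $C^\infty$ potential, and suppose that $z_i=z_j$ but $z_{i+1}\ne z_{j+1}$ for some $i,j$. Then $\Pi$ is $C^\sigma$ if and only if $\sigma<\rho$ or $\sigma=\rho\notin\N$.
\end{theo}

\noindent{\bf Remark}. Theorem 1.1 of \cite{CZ} assumes that the eigenvalues are distinct and non-resonant, that $V\in C^{2\kappa+1}$ with $(\kappa-1)\lambda_1>\lambda_n$, that $\alpha(z_i)=\beta(z_i)=1$, and that the chain lifts to a simple closed curve. It gives a $C^1$ cylinder, with $E_0$ chosen after the chain. Those hypotheses imply $V\in C^{m+1}$, so the cylinders of \cite{CZ} are all of class $C^\rho_*$.

The orbits in item 1 of Theorem \ref{main} and the rule of signs go back to Turaev and Shilnikov \cite{TS,Tu}; see also \cite{BR,BT}. For $n=2$ and $k=1$, the $C^1$ cylinder is due to Kaloshin and Zhang \cite{KZ} and Marco \cite{Ma}, and it is remarked in \cite{KZ} that it is $C^\sigma$ for $\sigma<\rho$. This is the range covered by normal hyperbolicity \cite{HPS} and by the center manifold theorems for homoclinic loops \cite{ShT,Sa} and for compact invariant sets \cite{BC}, which require a strict spectral gap inequality. Model examples in which the spectral ratio limits smoothness are well known \cite{El}, as are logarithmic terms at resonances, see \cite{KL} and its references. The main new points here are the endpoint $C^\rho_*$, resonances included, its optimality for these cylinders, and the uniformity of the cylinders over all chains.

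We use no normal form. In Section \ref{s2} we construct a family of invariant surfaces around the fixed point, indexed by the data with which orbits enter and leave. In Section \ref{s3} they are matched along the homoclinic orbits. Uniqueness and normal hyperbolicity are proved in Section \ref{s4}. The estimate at the critical exponent is postponed to Section \ref{s5}. Theorem \ref{sharp} is proved in Section \ref{s6}, and minimal periodic orbits are discussed in Section \ref{s7}.

\section{Invariant surfaces around the fixed point}\label{s2}
In Sections \ref{s2}--\ref{s5} we assume ({\bf H1}), ({\bf H2}) and $V\in C^{r+1}$, where either $1\le r<\rho$ or $r=m$. In the first case we call a map {\it regular} if it is $C^r$. In the second case we call $f$ {\it regular} if for every small $\epsilon>0$ there is a $C^m$ map $f_\epsilon$ with
\begin{equation}\label{approx}
\|f-f_\epsilon\|_{C^0}\le C\epsilon^\rho,\qquad \|f_\epsilon\|_{C^m}\le C\epsilon^{\rho-m}.
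\end{equation}
Taking $\epsilon=|h|$ shows that such a map is in $C^\rho_*$. The following lemma is proved in Section \ref{s5}.

\begin{lem}\label{calculus}
Regular maps are $C^1$. After an arbitrarily small shrinking of the domains, compositions of regular maps and implicit functions defined by nondegenerate regular equations are regular, with bounds depending only on those of the data. This also holds in Banach spaces.
\end{lem}

After a linear change of $x$ we have $A=I$, $\partial^2V(0)=\mathrm{diag}(\lambda_i^2)$ and $\Xi=e_1$. Put $x_i=(u_i-v_i)/\sqrt{2\lambda_i}$ and $y_i=\sqrt{\lambda_i/2}\,(u_i+v_i)$, so that the quadratic part of $H$ is $\sum\lambda_iu_iv_i$. We magnify a neighborhood of size $\delta$ of the origin, writing $u,v,H$ for $u/\delta,v/\delta,H/\delta^2$. Set
$$
w=(c,\hat w),\quad c=(u_1,v_1),\quad \hat w=(\hat u,\hat v),\quad \Lambda=\mathrm{diag}(\lambda_2,\dots,\lambda_n),
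$$
where $\hat u=(u_2,\dots,u_n)$ and $\hat v=(v_2,\dots,v_n)$. We use the norm $|w|=\max\{|u_1|,|v_1|,\|\hat u\|,\|\hat v\|\}$, and maximum norms on products. The equations of motion are $\dot w=Lw+N_\delta(w)$, with $L=\mathrm{diag}(\lambda_1,-\lambda_1,\Lambda,-\Lambda)$, and $N_\delta\to0$ in $C^r(\{|w|\le3\})$ as $\delta\to0$.

We modify the field outside $\{|w|\le2\}$. Let $\chi,\chi_1$ be smooth cut-off functions, equal to $1$ on $\{|w|\le2\}$ and $\{|w|\le4\}$, and supported in $\{|w|<3\}$ and $\{|w|<5\}$ respectively. Let $B(s)$ be a smooth diagonal matrix function supported in $(3,4)$, with
\begin{equation}\label{B}
\int_3^4(s/3)^{-\Lambda/\lambda_1}B(s)\frac{ds}{\lambda_1s}=-I.
\end{equation}
For $p=(p^u_+,p^u_-,p^s_+,p^s_-)\in(\R^{n-1})^4$ with $|p|<2d$, consider on $\R^{2n}$ the system
\begin{equation}\label{mod}
\begin{aligned}
\dot w&=Lw+F(w,p),\\
F&=\chi N_\delta+\chi_1\cdot\Big(0,\ \sum_{\alpha=\pm}B(\alpha u_1)p^u_\alpha,\ -\sum_{\beta=\pm}B(\beta v_1)p^s_\beta\Big).
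\end{aligned}
\end{equation}
We have $F(0,p)=0$ and $\partial_wF(0,p)=0$. Given a small $\eta>0$, depending only on $r$ and the eigenvalues, we take $d$ and $\delta$ so small that $\|\partial_wF\|\le\eta$, and also $\|\partial_w^2F\|\le\eta$ if $r=m$.

\begin{lem}\label{mono}
For each nonzero solution of \eqref{mod} there is $t_0\in[-\infty,\infty]$ such that $|w(t)|$ decreases for $t<t_0$ and increases for $t>t_0$, in both cases at an exponential rate of at least $\lambda_1/2$. Consequently
\begin{equation}\label{integr}
\int_{\{t:\,|w(t)|\le5\}}|w(t)|\,dt\le\frac{20}{\lambda_1}.
\end{equation}
\end{lem}
\begin{proof}
We have $|w|=\max\{|u|,|v|\}$ and $|F|\le\eta|w|$, with $\eta\le\lambda_1/2$. So $|u|$ grows at rate at least $\lambda_1/2$ wherever $|u|\ge|v|$, and $|v|$ decays at least at this rate wherever $|v|\ge|u|$. In particular $|u|-|v|$ vanishes at most once.
\end{proof}

Let $M_p$ be the union of the orbits of \eqref{mod} along which $\hat w$ is bounded on $\R$. The next proposition carries the whole smoothness statement. It is also proved in Section \ref{s5}.

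\begin{pro}\label{local}
The set $M_p$ is a graph $\hat w=\phi(c,p)$ over $\R^2$. The map $\phi$ is regular in $(c,p)$, and
$$
\phi(0,p)=0,\qquad \partial_c\phi(0,p)=0,\qquad \|\partial_c\phi\|\le C\eta,
$$
with $C$ independent of $\eta$.
\end{pro}

Thus $|w|=|c|$ on $M_p$, and for $|c|\le2$ the surface $M_p$ is made of true orbits of $\Phi_H^t$. There the function $h(c,p)=H(c,\phi(c,p))$ satisfies
\begin{equation}\label{h}
\partial_ch=\lambda_1(v_1,u_1)+O(\eta|c|),\qquad h=\lambda_1u_1v_1+O(\eta|c|^2).
\end{equation}
Let $Q=\{|w|\le1\}$, with faces $\Sigma^u_\alpha=Q\cap\{u_1=\alpha\}$ and $\Sigma^s_\beta=Q\cap\{v_1=\beta\}$. By \eqref{h}, for $|E|\le\lambda_1/4$ each of these faces contains exactly one point of $M_p$ with energy $E$. We denote these points by $\zeta^u_\alpha(E,p)$ and $\zeta^s_\beta(E,p)$. They are regular functions of $(E,p)$, and they do not lie over the corners of the square $|c|\le1$.

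\begin{lem}\label{signs}
For $0<|E|\le\lambda_1/4$, the set $M_p\cap Q\cap H^{-1}(E)$ consists of two orbit segments, going from $\zeta^s_\beta(E,p)$ to $\zeta^u_\alpha(E,p)$ with $\alpha=\beta\,\mathrm{sign}E$, $\beta=\pm1$. For $E=0$ it consists of the origin and four half-orbits asymptotic to it.
\end{lem}
\begin{proof}
Orbits of $M_p$ enter $Q$ through the faces $\Sigma^s_\pm$ and leave through $\Sigma^u_\pm$. By Lemma \ref{mono}, a half-orbit that stays in $Q$ tends to the origin, so it has zero energy. For $c\ne0$, $h$ is positive on the diagonal $u_1=v_1$ and negative on $u_1=-v_1$. Hence $u_1+v_1$ keeps its sign along a segment with $E>0$, and $u_1-v_1$ does so if $E<0$. This gives the rule of signs. For $E=0$ a nonzero orbit crosses neither diagonal, so it cannot both enter and leave.
\end{proof}

We now relate $p$ to the homoclinic orbits. For small $\delta$, each $z\in\HH$ meets $Q$ only in its two ends. Let $z^u$ and $z^s$ be the points where it leaves and enters $Q$. By ({\bf H2}), as $\delta\to0$ we have $z^u\to\alpha(z)e_{u_1}$ and $z^s\to\beta(z)e_{v_1}$.

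For $w\in\Sigma^u_\alpha$ near $z^u$, follow \eqref{mod} forward until $|u_1|=3$, and let $\pi^u(w)$ be the $\hat u$-component at that moment. It does not depend on $p$. In the same way, for $w\in\Sigma^s_\beta$ near $z^s$, let $\pi^s(w)$ be the $\hat v$-component when the backward orbit reaches $|v_1|=3$. As $\delta\to0$, the map $\pi^u$ becomes $C^1$-close to $3^{\Lambda/\lambda_1}\hat u$, and $W^u_{loc}$ becomes $C^1$-close to $\{v=0\}$. We can therefore fix $\delta$ so that, for all $z\in\HH$:
\begin{itemize}
\item the solution of \eqref{mod} through $z^u$ has $|(v_1,\hat w)|<d/2$ when $|u_1|=3$;
\item $\pi^u$ is a local coordinate on $W^u_{loc}\cap\Sigma^u_\alpha$ at $z^u$;
\item the corresponding statements hold at $z^s$.
\end{itemize}
We put $q_z=(\pi^u(z^u),\pi^s(z^s))$, so that $|q_z|<d/2$.

\begin{lem}\label{capture}
If $w\in\Sigma^u_\alpha$ is close to $z^u$ and $p^u_\alpha=\pi^u(w)$, then $\hat w$ is bounded on the forward orbit of $w$ under \eqref{mod}. If $w\in\Sigma^s_\beta$ is close to $z^s$ and $p^s_\beta=\pi^s(w)$, then $\hat w$ is bounded on the backward orbit.
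\end{lem}
\begin{proof}
While $3\le|u_1|\le4$ the other components are $O(d)$, so \eqref{mod} reduces to
$$
\dot u_1=\lambda_1u_1,\qquad \dot{\hat u}=\Lambda\hat u+B(\alpha u_1)p^u_\alpha,
$$
while $v$ decays linearly. By \eqref{B}, $\hat u=0$ when $|u_1|=4$. From then on the system is linear and $\hat u$ stays zero. The second statement is symmetric.
\end{proof}

\section{Continuation from compound homoclinics}\label{s3}
Fix $z\in\HH$ and write $\alpha=\alpha(z)$, $\beta=\beta(z)$. The flow along $z$ defines a $C^r$ map $\Phi_z$ from a neighborhood of $z^u$ in $\Sigma^u_\alpha$ to $\Sigma^s_\beta$. The orbit of energy $E$ that leaves $M_p$ along $z$ lands on $M_{p'}$ when
\begin{equation}\label{match}
\Phi_z(\zeta^u_\alpha(E,p))=\zeta^s_\beta(E,p').
\end{equation}
Both sides have energy $E$, and $(H,\hat w)$ are coordinates on $\Sigma^s_\beta$ near $z^s$. So \eqref{match} consists of $2n-2$ equations. We take $q=(p^u_\alpha,p'^s_\beta)\in\R^{2n-2}$ as the unknown. The other six entries of $(p,p')$ form a parameter $o$.

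\begin{lem}\label{T}
There are $\theta\in(0,d/2)$ and $E_0>0$ such that for $|E|\le E_0$ and $|o|\le d$, equation \eqref{match} has exactly one solution $q=\mathcal T_z(E,o)$ with $|q-q_z|\le\theta$. The map $\mathcal T_z$ is regular, and
$$
\mathcal T_z(0,o)=q_z,\qquad |\mathcal T_z-q_z|\le\theta/2,\qquad \|\partial_o\mathcal T_z\|\le1/2.
$$
\end{lem}
\begin{proof}
By Lemma \ref{capture}, the point of $W^u_{loc}\cap\Sigma^u_\alpha$ near $z^u$ with coordinate $\pi^u=p^u_\alpha$ belongs to $M_p$. It has zero energy, so it equals $\zeta^u_\alpha(0,p)$. The same holds for $\zeta^s_\beta(0,p')$ and $W^s_{loc}$.

Hence at $E=0$ the equation does not involve $o$, and it describes the intersection of $W^u$ with $W^s$ inside $\Sigma^s_\beta\cap H^{-1}(0)$. By ({\bf H2}), $q_z$ is a nondegenerate solution. The implicit function theorem applies uniformly on the compact set $\{|o|\le d\}$. Since $\partial_o\mathcal T_z(0,o)=0$, the two inequalities hold for small $E_0$.
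\end{proof}

It costs nothing to treat configurations more general than chains.

\begin{defi}
A {\rm diagram} is a finite or countable directed graph whose edges $e$ carry labels $z_e\in\HH$, such that at each vertex exactly two edges leave, one for each sign $\alpha(z_e)$, and exactly two arrive, one for each sign $\beta(z_e)$. A bi-infinite path $(e_j)$ is an $E$-{\rm path} if $\alpha(z_{e_{j+1}})=\beta(z_{e_j})\,\mathrm{sign}E$ for all $j$.
\end{defi}

\begin{theo}\label{diagram}
Each diagram spans a regular symplectic invariant surface $S$, with boundary on $\{|H|=E_0\}$. Its zero level is the diagram, the vertices being mapped to the origin and the edges to their labels. For $0<|E|\le E_0$, its orbits of energy $E$ correspond to the $E$-paths, and converge to them as $E\to0$. The number $E_0$, the smoothness bounds and the convergence are uniform over all diagrams.
\end{theo}
\begin{proof}
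Attach to each edge an unknown $q_e=(q_e^u,q_e^s)$ with $|q_e-q_{z_e}|\le\theta$. At a vertex $a$, the entries $q^u_e$ of the two leaving edges and the entries $q^s_e$ of the two arriving edges form a parameter $p_a$. For an edge $e$ from $a$ to $a'$, let $o_e$ denote the six entries of $(p_a,p_{a'})$ which play the role of $o$ in \eqref{match}. By Lemma \ref{T}, the system
\begin{equation}\label{system}
q_e=\mathcal T_{z_e}(E,o_e)\quad\text{for all edges }e
\end{equation}
is the fixed point equation of a $\frac12$-contraction in the supremum norm. Only finitely many maps $\mathcal T_z$ occur, so the contraction is regular, with bounds independent of the diagram. By Lemma \ref{calculus} the same is true of its fixed point $(q_e(E))$. Moreover $q_e(0)=q_{z_e}$.

For each vertex define the {\it sheet}
$$
S_a=\{w\in Q:\ |H(w)|\le E_0,\ w\in M_{p_a(H(w))}\}.
$$
It is the image, under $(c,E)\mapsto(c,\phi(c,p_a(E)))$, of the zero set of
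$$
J(c,E)=h(c,p_a(E))-E.
$$
By \eqref{h} we have $\|\partial_cJ\|\ge\lambda_1|c|/2$, and $\partial_EJ=-1+O(|c|)$ because $dH(0)=0$. So the zero set is a regular surface, uniformly in $a$. The parametrization has the left inverse $w\mapsto(c,H(w))$, hence $S_a$ is an embedded regular surface. Its tangent plane at the origin is the $c$-plane, and elsewhere $dH$ does not vanish on it. The same formulas extend $S_a$ to $|c|<2$, and the extension is locally invariant.

For an edge $e$ from $a$ to $a'$ define the {\it strip}
$$
(E,t)\mapsto\Phi_H^t\big(\zeta^u_{\alpha(z_e)}(E,p_a(E))\big),\qquad |E|\le E_0,\quad 0\le t\le\tau_e(E),
$$
where $\tau_e(E)$ is the time of arrival at $\Sigma^s_{\beta(z_e)}$. This is a regular immersion, since $dH(\partial_E)=1$, $dH(X)=0$ and $X\ne0$. For small $E_0$ it meets $Q$ only at its ends. By \eqref{system} these ends are the curves $S_a\cap\Sigma^u_{\alpha(z_e)}$ and $S_{a'}\cap\Sigma^s_{\beta(z_e)}$. Near them the strip and the extended sheet coincide, as both are swept out by the flow from the same curve.

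Gluing the disjoint union of the sheets and strips along these curves gives the invariant surface $S$. The form $\Omega$ is nondegenerate on the $c$-plane. It is nondegenerate at the other points of $S$ because $\Omega(X,\cdot)=\pm dH$ does not vanish on $TS$.

The description of the orbits is Lemma \ref{signs}. As $E\to0$, their exit and entry points converge uniformly to the points $z_e^u$ and $z_e^s$. So they converge to the homoclinic orbits on bounded time intervals, and by Lemma \ref{mono} the remaining part of each passage is close to the origin.
\end{proof}

Given a coherent chain, take vertices $a_i$, $i\in\Z/k\Z$. Draw an edge labelled $z_i$ from $a_{i-1}$ to $a_i$, and an edge labelled $\bar z_i$ from $a_i$ to $a_{i-1}$. We have $\alpha(\bar z)=-\beta(z)$ and $\beta(\bar z)=-\alpha(z)$. So coherence says precisely that this graph is a diagram.

For $E>0$ its $E$-paths are $(z_1,\dots,z_k)$ and $(\bar z_k,\dots,\bar z_1)$. For $E<0$ they are the $k$ loops $(z_i,\bar z_i)$. The corresponding orbits are periodic, since each strip carries one orbit segment of each energy. The surface $S$ is compact, connected and orientable, and it has $k+2$ boundary circles. The flow on it is tangent to the boundary and has $k$ saddles, so the Euler characteristic is $-k$. Thus $S$ is a cylinder with $k$ holes. This is $\Pi$.

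Suppose that the chain, run $\ell+1$ times, lifts to a simple closed curve in a finite cover. Then the cylinder of the repeated chain lifts piece by piece, and distinct sheets go to distinct lifts of $Q$. If two points have the same image, move them by the flow until the image lies in the interior of a lift of $Q$. They then belong to the same sheet, so they coincide. Hence the lift is embedded.

\smallskip
\noindent{\bf Remark}. Other finite diagrams give other surfaces with boundary, possibly of positive genus. Abstractly they are the atoms of Fomenko's theory \cite{BF}. Infinite diagrams cover non-periodic itineraries.

\section{Uniqueness and normal hyperbolicity}\label{s4}
Choose $U$ invariant under reversal and so thin that the following holds. An orbit in $U$ can leave $Q$ only near one of the points $z^u$. It then follows $z$ and re-enters near $z^s$. The values of $(\pi^u,\pi^s)$ at the two crossings are within $\theta$ of $q_z$. After decreasing $E_0$, all the surfaces of Theorem \ref{diagram} lie in $U$.

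\begin{pro}\label{unique}
Let an orbit of energy $E$, $0<|E|\le E_0$, stay in $U$. If two consecutive excursions follow $z$ and $z'$, then $\alpha(z')=\beta(z)\,\mathrm{sign}E$. If its excursions follow the labels of an $E$-path $(e_j)$ in a diagram, then it is the orbit given by Theorem \ref{diagram}.
\end{pro}
\begin{proof}
Let $q_j'$ be the value of $(\pi^u,\pi^s)$ at the two ends of the $j$-th excursion. By Lemma \ref{capture}, the passage between excursions $j$ and $j+1$ lies in $M_p$ as soon as the two relevant entries of $p$ are $q_j'^s$ and $q_{j+1}'^u$. The other two entries are arbitrary. Lemma \ref{signs} gives the first claim.

For the second, take these other two entries from $p_a(E)$, where $a$ is the vertex between $e_j$ and $e_{j+1}$. Then $q'_j$ solves \eqref{match}, so $q_j'=\mathcal T_{z_{e_j}}(E,o_j')$. Here $o'_j$ differs from $o_{e_j}$ only in two entries, which come from $q'_{j-1}$ and $q'_{j+1}$. Therefore
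$$
\sup_j|q_j'-q_{e_j}(E)|\le\frac12\sup_j|q_j'-q_{e_j}(E)|.
$$
Both sides vanish, and the two orbits have the same exit points.
\end{proof}

In particular, the orbit shadowing the reversed chain is the reverse of $z_E^+$.

For normal hyperbolicity we use a theorem of Selgrade \cite{Se}: {\it a continuous linear flow on a vector bundle over a compact chain recurrent base is uniformly hyperbolic if it has no nonzero bounded orbit.}

\begin{pro}\label{hyp}
If $U$ and $E_0$ are small enough, all the surfaces of Theorem \ref{diagram} satisfy \eqref{NH} with one constant $C$.
\end{pro}
\begin{proof}
Let $\lambda_1<\mu<\lambda_2$. We claim that $e^{-\mu t}d\Phi_H^t$ has no nonzero bounded orbit over $K$. This is clear over the origin. Let $\xi(t)$ solve the variational equation along $z\in\HH$, with $\|\xi(t)\|\le Ce^{\mu t}$ for all $t\in\R$. It decays as $t\to-\infty$, so it is tangent to the Lagrangian manifold $W^u$, and $\Omega(\xi,X)=0$.

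The coefficients of the variational equation tend to $L$ as $t\to+\infty$. So the solutions with forward exponent at most $-\lambda_2$ form a space $N$ of dimension $n-1$. By ({\bf H2}) the solution $X(z(t))$ has exponent $-\lambda_1$, hence $TW^s=N\oplus\R X$. Since $\Omega$ is invariant and $\mu<\lambda_2$, letting $t\to+\infty$ gives $\Omega(\xi,N)=0$. As $W^s$ is Lagrangian, $\xi\in TW^s\cap TW^u=\R X$. But $X(z(t))$ is not $O(e^{\mu t})$ as $t\to-\infty$, again by ({\bf H2}). Thus $\xi=0$. Reversing time gives the same claim for $-\mu$.

The set $K$ is chain recurrent. So $e^{-\mu t}d\Phi^t_H$ is hyperbolic over $K$ for $\mu=\pm\mu_1,\pm\mu_2$, with the same dimensions as at the origin. By the usual cone argument this extends to the maximal invariant set of $\overline U$, if $U$ is small. Over that set we obtain a continuous invariant splitting $E^s\oplus E^c\oplus E^u$, with $\dim E^c=2$, which satisfies \eqref{NH} with $E^c$ in place of $TS$.

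It remains to show that $TS=E^c$. On a level $E\ne0$ of $S$, the norm of $X$ is bounded above and below. The formulas for sheets and strips give a bounded field $Y$ on this level, tangent to $S$, with $dH(Y)=1$. Then $d\Phi^1_HX=X$ and $d\Phi^1_HY=Y+O(1)X$. So vectors of $TS$ grow at most linearly in both time directions, and they lie in $E^c$. By continuity this is also true for $E=0$.
\end{proof}

Theorem \ref{main} is now proved, up to Lemma \ref{calculus} and Proposition \ref{local}.

\section{Smoothness at the critical exponent}\label{s5}
We approximate $M_p$ by solutions of a boundary value problem on a finite time interval, in the manner of Shilnikov \cite{Sh}, and work in exponentially weighted spaces as in \cite{VG}. The usual argument loses an arbitrarily small part of the exponent. The bound \eqref{integr} allows us to avoid this loss.

\begin{proof}[Proof of Proposition \ref{local}]
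Let $1\le T\le\infty$ and $L_c=\mathrm{diag}(\lambda_1,-\lambda_1)$. For functions on $[-T,T]$ put $\|f\|_\mu=\sup e^{-\mu|t|}|f(t)|$ and
$$
(Gf)(t)=\Big(\int_0^te^{L_c(t-s)}f_c\,ds,\ -\int_t^Te^{\Lambda(t-s)}f_{\hat u}\,ds,\ \int_{-T}^te^{-\Lambda(t-s)}f_{\hat v}\,ds\Big).
$$
The first kernel is bounded by $e^{\lambda_1(|t|-|s|)}$, with $|s|\le|t|$, and the other two by $e^{-\lambda_2|t-s|}$. Hence, uniformly in $T$,
\begin{align}
\|Gf\|_\mu&\le C_\mu\|f\|_\mu &&\text{for }\lambda_1<\mu<\lambda_2,\label{G1}\\
\|Gf\|_\mu&\le\int_{-T}^Te^{-\mu|s|}|f(s)|\,ds &&\text{for }\lambda_1\le\mu\le\lambda_2.\label{G2}
\end{align}
Note that \eqref{G2} includes both endpoints.

Fix $\nu\in(\lambda_1,\lambda_2)$, with $r\nu<\lambda_2$ if $r<\rho$. The solutions of \eqref{mod} with $c(0)=c$, $\hat u(T)=a^+$ and $\hat v(-T)=a^-$ are the solutions of
\begin{equation}\label{LP}
w=l+GF(w,p),\qquad l(t)=\big(e^{L_ct}c,\ e^{\Lambda(t-T)}a^+,\ e^{-\Lambda(t+T)}a^-\big).
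\end{equation}
For $T=\infty$ we omit $a=(a^+,a^-)$. Since $F$ is bounded, the solutions with finite $\nu$-norm are then exactly the orbits in $M_p$. If $\eta C_\nu\le\frac12$, the contraction principle gives a unique solution $w_T(t;c,p,a)$. So $M_p$ is the graph of $\phi(c,p)=\hat w_\infty(0;c,p)$. We have $\phi(0,p)=0$, and $\phi$ is Lipschitz in $c$ with constant $2C_\nu\eta$.

For finite $T$ the solution is $C^r$ in $(c,p,a)$, by the implicit function theorem. Put $\phi_T(c,p)=\hat w_T(0;c,p,0)$. The restriction of $w_\infty$ to $[-T,T]$ is $w_T(\cdot\,;c,p,a^*)$ for some $a^*$ with $|a^*|\le C$. In particular $\|w_\infty-w_T(\cdot\,;c,p,0)\|_\nu\le Ce^{-\nu T}$.

Let $\xi_j$ be the $j$-th derivative of $w_T$ with respect to $(c,p)$, and let $\mathcal A(t)=\partial_wF(w_T(t),p)$. Then
\begin{equation}\label{xi}
\xi_1=Dl+G(\mathcal A\xi_1)+G(\partial_pF),\qquad \xi_j=G(\mathcal A\xi_j)+Gf_j\quad(2\le j\le r),
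\end{equation}
where $Dl$ is the derivative of $l$ with respect to $(c,p)$. Since the derivatives of $F$ are bounded, the chain rule gives
\begin{equation}\label{fj}
|f_j|\le C\sum(1+|\xi_{j_1}|)\cdots(1+|\xi_{j_i}|),
\end{equation}
the sum being over $i\ge2$ and $j_1+\dots+j_i=j$. At $c=0$, $a=0$ we have $\mathcal A=0$, so $\partial_c\phi_T(0,p)=0$.

\smallskip
{\it The case $r<\rho$.} We require $\eta C_{j\nu}\le\frac12$ for $j\le r$. By \eqref{G1} and induction, $\|\xi_j\|_{j\nu}\le C$. Take $a=0$ and a sequence $(T_i,c_i,p_i)\to(\infty,c,p)$. Then $w_{T_i}\to w_\infty$ on compact intervals, and the $\xi_j$ are equicontinuous there. By dominated convergence and induction on $j$, every limit of the $\xi_j$ solves \eqref{xi} with $T=\infty$. That equation has only one solution with finite $j\nu$-norm. So $D^j\phi_{T_i}(c_i,p_i)$ has a limit which depends only on $(c,p)$. It follows that $D^j\phi_T$ converges locally uniformly for $j\le r$, and $\phi\in C^r$.

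\smallskip
{\it The case $r=m$.} Now $\|\mathcal A(t)\|\le\eta|w_T(t)|$, and $\mathcal A(t)=0$ when $|w_T(t)|\ge5$. We require $\eta\le\lambda_1/40$. Then \eqref{integr} gives $\int\|\mathcal A\|\,dt\le\frac12$, and \eqref{G2} gives
\begin{equation}\label{key}
\|G(\mathcal A\xi)\|_\mu\le\frac12\|\xi\|_\mu\qquad\text{for all }\mu\in[\lambda_1,\lambda_2].
\end{equation}

Since $\|\partial_al\|_{\lambda_2}\le e^{-\lambda_2T}$, we get $\|\partial_aw_T\|_{\lambda_2}\le2e^{-\lambda_2T}$. Integrating from $a=0$ to $a=a^*$ yields
\begin{equation}\label{C0}
|\phi-\phi_T|\le Ce^{-\lambda_2T}.
\end{equation}

Next, \eqref{G2} and \eqref{key} with $\mu=\lambda_1$ give $\|\xi_1\|_{\lambda_1}\le C$. By \eqref{G1}, \eqref{fj}, \eqref{key} and induction,
$$
\|\xi_j\|_{j\lambda_1}\le C\qquad\text{for }1\le j<\rho.
$$
If $\rho\notin\N$, this covers all $j<m$, so $|f_m(t)|\le Ce^{m\lambda_1|t|}$. Then \eqref{G2} and \eqref{key} with $\mu=\lambda_2$ give
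\begin{equation}\label{Cm}
\|\xi_m\|_{\lambda_2}\le2\int_{-T}^Te^{-\lambda_2|s|}|f_m(s)|\,ds\le Ce^{(m\lambda_1-\lambda_2)T}.
\end{equation}

If $\rho\in\N$, then $m=\rho+1\ge3$ and $|f_\rho(t)|\le Ce^{\lambda_2|t|}$. We use the weight $\mu=\lambda_2-\lambda_1/2$, which lies in $[\lambda_1,\lambda_2]$. From \eqref{G2} and \eqref{key} we get $\|\xi_\rho\|_\mu\le Ce^{\lambda_1T/2}$. In the bound \eqref{fj} for $f_m$, the factor $\xi_\rho$ occurs only together with a single factor $\xi_1$. Therefore
$$
e^{-\lambda_2|t|}|f_m(t)|\le Ce^{\lambda_1|t|}+Ce^{\lambda_1T/2}e^{\lambda_1|t|/2}.
$$
The integral of this over $[-T,T]$ is $O(e^{\lambda_1T})$, so \eqref{Cm} holds in this case too.

Evaluating at $t=0$, we obtain $\|\phi_T\|_{C^m}\le Ce^{(m\lambda_1-\lambda_2)T}$. With $\epsilon=e^{-\lambda_1T}$, this and \eqref{C0} are the estimates \eqref{approx}. In both cases $\phi_T\to\phi$ in $C^1$ (for $r=m$ by the proof below), so $\partial_c\phi(0,p)=0$.
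\end{proof}

\begin{proof}[Proof of Lemma \ref{calculus}]
Only the case $r=m$ needs an argument. We use the Landau--Kolmogorov interpolation inequalities between $C^j$ norms, on slightly smaller domains. They hold in Banach spaces, by restriction to lines and polarization.

Interpolation between $C^0$ and $C^m$ gives $\|f_\epsilon-f_{\epsilon'}\|_{C^1}\le C\epsilon^{\rho-1}$ for $\epsilon/2\le\epsilon'\le\epsilon$. As $\rho>1$, we have $f_\epsilon\to f$ in $C^1$, and $Df$ is uniformly continuous. Interpolation between $C^1$ and $C^m$ then gives
\begin{equation}\label{tame}
\|D^jf_\epsilon\|\le CR^{j-1}\quad(1\le j\le m),\qquad R=\epsilon^{(\rho-m)/(m-1)}.
\end{equation}
Bounds of this form pass to $f_\epsilon\circ g_\epsilon$. Indeed, a term $D^if_\epsilon(D^{j_1}g_\epsilon,\dots,D^{j_i}g_\epsilon)$ of the $j$-th derivative carries the power $(i-1)+\sum(j_l-1)=j-1$ of $R$. Also $\|f\circ g-f_\epsilon\circ g_\epsilon\|_{C^0}\le C\epsilon^\rho$, since $f$ is Lipschitz.

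Suppose $f(x,g(x))=0$, where $\partial_yf$ has a bounded inverse. By the $C^1$ convergence, the equation $f_\epsilon(x,y)=0$ has a $C^m$ solution $g_\epsilon$ with $\|g_\epsilon-g\|_{C^0}\le C\epsilon^\rho$. Differentiating $j$ times and counting powers of $R$ as above, we get \eqref{tame} for $g_\epsilon$ by induction on $j$. For $j=m$ this is the second estimate of \eqref{approx}.
\end{proof}

\section{Sharpness}\label{s6}
\begin{proof}[Proof of item 1 of Theorem \ref{sharp}]
The second assertion is contained in Proposition \ref{unique}. For the first, let $z$ be the image of an orbit on a compact normally hyperbolic invariant surface $S$. The origin has finitely many preimages in $S$, so this orbit converges to fixed points $a_\pm$ as $t\to\pm\infty$.

At these points \eqref{NH} shows that $n-1$ eigenvalues are at least $\mu_2$, another $n-1$ are at most $-\mu_2$, and two have modulus at most $\mu_1$. Thus $\lambda_1<\lambda_2$, and $T_{a_\pm}S$ is the $c$-plane. The vector $X(z(t))$ is tangent to $S$, $W^s$ and $W^u$. So its direction tends to the $v_1$-axis as $t\to+\infty$ and to the $u_1$-axis as $t\to-\infty$. This gives the limits in ({\bf H2}).

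A vector in $TW^s\cap TW^u$ decays in both time directions, so by \eqref{NH} it lies in $TS$. If it were independent of $X$, we would have $TS\subset TW^s$ along $z$. In the limit the $c$-plane would lie in $T_0W^s$, which is false.
\end{proof}

From now on $V\in C^\infty$, and we use the coordinates $x=(x_1,\hat x)$ of Section \ref{s2}, without magnification. Near the origin, $W^u$ and $W^s$ are the graphs of $\nabla\Psi$ and $-\nabla\Psi$, where
$$
\tfrac12\|\nabla\Psi\|^2=V,\qquad \Psi=\tfrac12\textstyle\sum\lambda_ix_i^2+O(\|x\|^3).
$$
The outgoing end of a homoclinic orbit projects to a gradient line of $\Psi$. The gradient lines which are not tangent to $\pm e_1$ at the origin fill a hypersurface, the strong unstable manifold. We call the others {\it leading}. A leading line is a graph $\hat x=\gamma(s)=o(s)$ over a one-sided neighborhood of $0$ in the axis $s=x_1$. Let $\gamma_2$ be its $x_2$-component.

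\begin{lem}\label{expansion}
There are a polynomial $P_2$ of degree less than $\rho$ and a number $\kappa$, with $\kappa=0$ if $\rho\notin\N$, such that every leading line satisfies
\begin{equation}\label{exp}
\gamma_2(s)=P_2(s)+\kappa s^\rho\ln|s|+b(\gamma)|s|^\rho+o(|s|^\rho).
\end{equation}
The number $b(\gamma)$ depends continuously on $V\in\mathscr V$ and $\gamma$, and it can be changed by an arbitrarily small displacement of $\gamma$. If $n=2$, distinct leading lines on the same side have distinct values of $b$. If $\rho\in\N$, then $\kappa\ne0$ on an open dense subset of $\mathscr V$.
\end{lem}
\begin{proof}
We treat $s>0$; the other side is the same. The line solves
$$
s\gamma'=\mathcal F(s,\gamma),\qquad \mathcal F=s\,\partial_{\hat x}\Psi/\partial_{x_1}\Psi .
$$
In the cone $\|\hat x\|\le s$ we have $\partial_{\hat x}\mathcal F=\Lambda/\lambda_1+O(s)$. The matrix $j-\Lambda/\lambda_1$ is invertible for $j<\rho$. So, solving order by order, we find a vector polynomial $P(s)=O(s^2)$ of degree less than $\rho$ with
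$$
\mathcal F(s,P)-sP'=\omega s^{\lceil\rho\rceil}+O(s^{\lceil\rho\rceil+1})
$$
for some vector $\omega$. The difference $\Delta=\gamma-P$ satisfies
$$
s\Delta'=(\Lambda/\lambda_1+O(s))\Delta+\omega s^{\lceil\rho\rceil}+O(s^{\lceil\rho\rceil+1}).
$$
All eigenvalues of $\Lambda/\lambda_1$ are at least $\rho$. Gronwall's inequality, applied towards $s=0$, gives $\|\Delta\|\le Cs^\rho|\ln s|$. The $x_2$-component then satisfies
$$
(s^{-\rho}\Delta_2)'=\omega_2s^{\lceil\rho\rceil-\rho-1}+O(|\ln s|).
$$
Integration gives \eqref{exp}, with $\kappa=\omega_2$ if $\rho\in\N$. The estimates are locally uniform in $V$ and $\gamma$, so $b$ is continuous.

Let two lines differ by $\varepsilon e_2$ at a small $s=s_0$. Their difference $\Delta$ solves $s\Delta'=(\Lambda/\lambda_1+O(s))\Delta$. Hence $\|\Delta\|\le C|\varepsilon|(s/s_0)^\rho$ and $(s^{-\rho}\Delta_2)'=O(|\varepsilon|s_0^{-\rho})$. So their values of $b$ differ by $\varepsilon s_0^{-\rho}(1+O(s_0))\ne0$. This proves the two assertions about changing $b$.

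Finally let $\rho\in\N$. The number $\kappa$ is continuous in $V$. Add to $\Psi$ the term $\varepsilon x_1^\rho x_2$, cut off near the origin, and redefine $V=\frac12\|\nabla\Psi\|^2$ there. The Hessian is unchanged, and $\mathcal F(s,P(s))$ changes by $\varepsilon s^\rho e_2/\lambda_1+O(s^{\rho+1})$. So $P$ is unchanged and $\kappa$ changes by $\varepsilon/\lambda_1$.
\end{proof}

Consider the sheet of $\Pi$ at a vertex. The manifold $W^u_{loc}$ is a smooth graph $v=\Gamma(u)$. The equation $v_1=\Gamma_1(u)$ cuts the sheet transversally at the origin, along the curve formed by the two leaving orbits and the origin. This curve is therefore as smooth as the sheet. So is its projection to the $x$-space, which is a graph $\hat x=\gamma(s)$ over a two-sided neighborhood of $s=0$. Each half of this graph satisfies \eqref{exp}.

\begin{proof}[Proof of item 3 of Theorem \ref{sharp}]
The ``if'' part is Theorem \ref{main}. The orbits leaving $a_i$ are $\bar z_i,z_{i+1}$, and those leaving $a_j$ are $\bar z_i,z_{j+1}$. So the two graphs agree on one side of $s=0$. By Lemma \ref{expansion}, on the other side they differ by $(b+o(1))|s|^\rho$ with $b\ne0$. If $\Pi$ were $C^\sigma$ with $\sigma>\rho$, or with $\sigma=\rho\in\N$, then Taylor's formula would make this difference $o(|s|^\rho)$.
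\end{proof}

For item 2 we need to move the end of a homoclinic orbit $z$ by changing the potential. On the zero level, $y=0$ holds only at the origin. So $z\ne\bar z$, and the two ends of $z$ project to different gradient lines. The projection of the rest of $z$ stays away from $x=0$. Hence a short arc of the outgoing line $\gamma$, taken near the origin, has a neighborhood $O$ which the projection of $z$ crosses only once.

\begin{lem}\label{splice}
If a gradient line $\tilde\gamma$ is close to $\gamma$ in $O$, then there is a potential $\tilde V$, equal to $V$ outside $O$, with a homoclinic orbit that starts along $\tilde\gamma$ and coincides with $z$ after leaving $O$. Moreover $\tilde V\to V$ in $C^\infty$ as $\tilde\gamma\to\gamma$.
\end{lem}
\begin{proof}
Choose Euclidean coordinates $(s,\hat x)$ in $O$ in which the two arcs are graphs over $[s_0,s_1]$, traversed with increasing $s$. Interpolate them by a graph $\gamma_*$ equal to $\tilde\gamma$ near $s_0$ and to $\gamma$ near $s_1$. Define $a(s)$ along $\gamma_*$ by
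$$
(I+\gamma_*'\gamma_*'^{\,T})\,a=\gamma_*'\,\partial_s\Psi-\partial_{\hat x}\Psi .
$$
It vanishes near $s_0$ and $s_1$, and it tends to $0$ in $C^\infty$ as $\tilde\gamma\to\gamma$. Let $\psi=\langle a(s),\hat x-\gamma_*(s)\rangle$, multiplied by a fixed transversal cut-off function equal to $1$ near the arc. The equation for $a$ says that $\nabla(\Psi+\psi)$ is tangent to $\gamma_*$. Put $\tilde V=\frac12\|\nabla(\Psi+\psi)\|^2$ in $O$. The graph of $\nabla(\Psi+\psi)$ is invariant for the new system, and it carries the required orbit.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{sharp}]
The space $\mathscr V$ is a separable Baire space, so we may work near a given potential. There $\Psi$ is defined on a fixed ball $\mathcal B$, and $\nabla\Psi$ points outwards on $\partial\mathcal B$. Let $\HH_T(V)$ be the set of homoclinic orbits which go from the unstable graph over $\partial\mathcal B$ to the stable graph over $\partial\mathcal B$ in time at most $T$. It is compact, closed under reversal and upper semicontinuous in $V$.

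Call a homoclinic orbit {\it good} if it is transversal, its outgoing line $\gamma$ is leading, and $b(\gamma)\ne0$. A good orbit has a unique continuation under small perturbations, and the continuation is good. So the set $\mathscr V_T$ of potentials for which all orbits of $\HH_T(V)$ are good is open. We show that it is dense.

We first obtain transversality. Let $z\in\HH_T(V)$ and perturb $V$ to $V+\varepsilon\psi$, with $\psi$ supported in $O$ and vanishing on $\gamma$. After $z$ has left $O$, the stable manifold near $z$ is unchanged. The unstable orbit is displaced to first order by a vector $\zeta$, which solves the variational equation with forcing $(0,\nabla\psi)$. For a solution $\xi=(\xi_x,\xi_y)$ in $TW^s\cap TW^u$ we get
$$
\Omega(\xi,\zeta)=\pm\int\langle\nabla\psi(x(t)),\xi_x(t)\rangle\,dt .
$$
If $\xi\notin\R X$, then $\xi_x$ is not parallel to $\dot x$ in $O$, because $W^u_{loc}$ is a graph over $x$. So the integral is nonzero for a suitable $\psi$. The space $TW^s\cap TW^u$ is the $\Omega$-orthogonal of $TW^s+TW^u$. Hence the vectors $\zeta$, together with $TW^s+TW^u$, span $TH^{-1}(0)$.

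By compactness, finitely many functions $\psi$ achieve this for all of $\HH_T(V)$. The parametric transversality theorem then gives arbitrarily small perturbations for which all orbits of $\HH_T$ are transversal. These orbits are finite in number, and for nearby potentials $\HH_T$ contains only their continuations. By Lemma \ref{expansion}, leading lines with $b\ne0$ are dense among gradient lines. So Lemma \ref{splice} makes these orbits good, one after another. This proves density.

Take $V\in\bigcap_{T\in\N}\mathscr V_T$, with $\kappa\ne0$ if $\rho\in\N$. All homoclinic orbits and their reverses are good, so they satisfy ({\bf H2}). At each vertex of each cylinder, \eqref{exp} shows that $\gamma_2$ is not a polynomial plus $o(|s|^\rho)$. So $\Pi$ is not $C^\sigma$ for $\sigma>\rho$. If $\rho\in\N$, the logarithm shows that $\gamma_2$ is not a polynomial plus $O(|s|^\rho)$. So $\Pi$ is not $C^{\rho-1,1}$.
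\end{proof}

\section{Applications}\label{s7}
Variational constructions of diffusion orbits use minimal periodic orbits, so one wants these orbits to lie on the cylinders. For $n=2$ this was stated as an expectation in \cite{KZ}. By Theorem \ref{sharp}, the hypothesis of the following result holds for a generic potential.

\begin{theo}
Assume $(${\bf H1}$)$ and that all homoclinic orbits satisfy $(${\bf H2}$)$. For each $I>0$, every periodic orbit of positive energy and action $\oint y\,dx\le I$ that comes close enough to the origin is the orbit $z_E^+$ of a coherent chain.

In particular, let $g\in H_1(\mathbb{T}^n,\Z)\setminus\{0\}$, and suppose that all shortest closed curves of class $g$ for the Maupertuis metric of energy zero pass through $x=0$. Then for all small $E>0$, every shortest closed orbit of class $g$ and energy $E$ lies on one of the cylinders of Theorem \ref{main}.
\end{theo}
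\begin{proof}
Suppose there is a sequence of counterexamples to the first statement whose distances to the origin tend to zero. Their energies tend to zero. On $\{H\ge0\}$ we have $\langle y,\dot x\rangle\ge\frac12\langle Ay,y\rangle+V$. So the time they spend outside any given neighborhood of the origin is bounded. For a fixed small box $Q$, the number of exits from $Q$ is therefore bounded too.

Pass to a subsequence along which this number is constant, the exit points converge, and each passage through $Q$ has a duration that is either bounded or tends to infinity. At least one passage is of the second kind. By Lemma \ref{mono}, the piece between two consecutive long passages converges to a homoclinic orbit, and the long passages converge to the ends of these orbits. So the periodic orbits eventually shadow one fixed chain. By Proposition \ref{unique} this chain is coherent and they are its orbits $z^+_E$, a contradiction.

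The shortest orbits of class $g$ have bounded action as $E\downarrow0$. If a sequence of them stayed away from the origin, their periods would be bounded. A subsequence would converge to a closed orbit of zero energy which avoids $x=0$ and is shortest in its class. This is excluded, so the first statement applies.
\end{proof}

At a double resonance, $n=2$, the relevant chains contain two orbits $z_1\ne z_2$, taken $k_1\ge1$ and $k_2\ge1$ times, and have class $k_1[z_1]+k_2[z_2]$; see \cite{KZ,CZ}. Theorem \ref{main} provides the cylinders of all such coherent chains on one energy interval and with one set of bounds. If $k_1\ne k_2$, one of the two orbits has two different successors in the chain, so item 3 of Theorem \ref{sharp} applies. For a smooth potential, the cylinder is then $C^2$ if and only if $\lambda_2>2\lambda_1$, and it is never $C^\infty$. Our results concern the autonomous system \eqref{H}. We do not construct diffusion orbits for its perturbations here.

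\end{document}
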